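# Crystal and Magnetic Structure of MnO from Exchange Striction: Exact Results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Heisenberg model with distance dependent exchange that is used to explain the rhombohedral distortion of MnO, assuming nothing about the magnetic ordering. For classical spins, we prove that collinear type-II order with a uniform compression along a body diagonal is the only ground state among all spin configurations and all displacements of the Mn and O ions. This holds for every stable harmonic lattice at weak coupling, and for spring models under two explicit inequalities met by realistic constants. For quantum spins 5/2 coupled to uniform shear, we prove that the crystal is spontaneously compressed along a body diagonal, for both measured and first-principles constants. We bound the distortion from both sides without mean-field or spin-wave approximations. Finally, we show that the density-functional constants of Pask *et al.* give at least 1.31°, so that spin fluctuations cannot account for the difference from the observed 0.62°.

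PACS: 75.10.Jm, 75.10.Hk, 75.50.Ee, 75.80.+q

## I. INTRODUCTION

The rocksalt monoxides have served since the 1950s as the standard examples of a crystal structure changed by magnetic order. MnO is the simplest of them, since its ions have spin $S=5/2$ and no orbital moment. At low temperature it has type-II antiferromagnetic (AFII) order, and a compression along [111] opens the cubic angles by 0.62°.

Greenwald and Smart [1] and Kanamori [2] traced this compression to the distance dependence of the nearest-neighbor (NN) exchange $J_1$. Taking the AFII ordering as given, Rodbell and Owen [3] and Lines and Jones [4] derived its size, and Yamada [5] treated the associated domains. Using neutron scattering, Kohgi *et al.* [6] and Pepy [7] measured the splitting of $J_1$ and the next-nearest-neighbor (NNN) exchange $J_2$. Pask *et al.* [8] subsequently obtained these constants in the local-density (LDA) and generalized-gradient (GGA) approximations. They compared three collinear orderings and showed that a uniform rhombohedral strain lowers the classical energy of the AFII one. Later work has refined the constants and their dependence on strain and pressure [9–11].

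These arguments do not identify the ground state of the model. For $J_2>J_1/2$, the classical ground states of the undistorted lattice form a continuous family, in which four sublattices rotate independently [12]. Multiple-$\mathbf Q$ members of this family were still being tested against diffraction data in 2024 [13]. Within the $1/S$ expansion, Yildirim *et al.* [14] and Batalov and Syromyatnikov [15] found that fluctuations favor the single-$\mathbf Q$ state. Lattice coupling is known to favor collinear states in other frustrated magnets [16], and has recently been treated in two dimensions by an approximate diagrammatic method [17]. To our knowledge, however, no proof for MnO allows for arbitrary spin configurations and nonuniform displacements, or for quantum spins. The quantum case is delicate because the distortion gains only about 20 K per ion, while the zero-point correction to the exchange energy is at least 9 K.

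Here, we first find the classical ground state exactly, with every spin and every ion free. We then prove that the compression survives for $S=5/2$, and bound its size. And lastly, we derive the two quantum energy bounds on which that proof rests.

## II. CRYSTAL AND MAGNETIC STRUCTURE

We measure lengths in half lattice constants and set $k_B=1$. The ions occupy $\mathbb Z^3$, with Mn at even and O at odd coordinate sums. We use a periodic box whose side $L\ge12$ is a multiple of 4, containing $N=L^3/2$ formula units of volume $v$. The displacement $\mathbf u$ is a uniform symmetric strain $\epsilon$ plus an arbitrary periodic field.

Each edge $e$ of $\mathbb Z^3$ is an Mn–O bond, with stretch $\xi_e=\partial_\alpha u_\alpha$, where $\partial_\alpha$ is the lattice difference. Each square $p$ in an $\alpha\beta$ plane has shear $\theta_p=\partial_\alpha u_\beta+\partial_\beta u_\alpha$, each difference being averaged over two parallel sides. One diagonal of $p$ is an NN bond, directed along $\mathbf e_\alpha+\sigma_p\mathbf e_\beta$ with $\sigma_p=\pm1$. An NNN bond $n$ consists of two edges $e,e'$. To first order, the fractional elongations of these bonds are

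$$\ell_p=\tfrac12\sigma_p\theta_p+\tfrac14\sum_{e\in p}\xi_e,\qquad \ell_n=\tfrac12(\xi_e+\xi_{e'}).$$

Writing $B=\mathbf S_i\cdot\mathbf S_j$ on each bond, let

$$H=\sum_p(J_1-\gamma_1\ell_p)B_p+\sum_n\left[J_2B_n-\gamma_2\ell_n(B_n+S^2)\right]+U(\mathbf u),\tag{1}$$

with $\gamma_1>0$. The $S^2$ in the second sum only refers the volume to that of the ordered crystal. The lattice is static, and $U$ is a stress-free harmonic energy with rocksalt symmetry and finite range. We take it to be stable: the elastic tensor is positive definite, and all phonon frequencies except those of the translations are positive.

For cubic angles of $90^\circ+\delta$, the NN constants of Ref. 8 are $J_1'=J_1+\gamma_1\delta/2$ and $J_1''=J_1-\gamma_1\delta/2$. We define

$$\mu=\frac{vc_{44}}2,\qquad \delta_0=\frac{\gamma_1S^2}{2\mu},\qquad \Delta=\frac{\gamma_1\delta_0}{2},\tag{2}$$

so that $\delta_0$ is the familiar classical angle [3,4] and $\Delta S^2=\mu\delta_0^2$.

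Our first result is the following. *Let the spins be classical vectors of length $S$, and let $0\le J_1<2J_2$. In each of the two cases below, the minimum of $H$ over all spins and all $\mathbf u$ is $E_0=-3N(J_2+\Delta)S^2$. It is attained only by the states*

$$\mathbf S_{\mathbf r}=S\,\hat{\mathbf n}\cos(\mathbf Q\cdot\mathbf r),\qquad \mathbf Q=\tfrac\pi2(1,\pm1,\pm1),\tag{3}$$

*with a uniform rhombohedral compression of angle $\delta_0$ along $\mathbf Q$ and no internal displacements.*

*(i) $U$ is any stable lattice, and $S^2(\gamma_1+|\gamma_2|)^2<\kappa_U(2J_2-J_1)$, where $\kappa_U>0$ depends only on $U$.*

*(ii) For some $\kappa>0$ and $\eta$,*

$$U\ge\frac\mu2\sum_p\phi_p^2+\frac\kappa2\sum_e\xi_e^2,\qquad \phi_p=\sigma_p\theta_p+\frac\eta2\sum_{e\in p}\xi_e,\tag{4}$$

*and, with $\gamma'=(1-\eta)\gamma_1$,*

$$S^2(\gamma_2-\gamma'/2)^2<\kappa(2J_2-J_1),\qquad S^2(\gamma_2+\gamma')^2<2\kappa(J_1+J_2).\tag{5}$$

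The restriction $J_1<2J_2$ is sharp at weak coupling, since for $J_1>2J_2$ the undistorted type-III state has the lower energy $(J_2-2J_1)S^2$ per ion.

To prove the result, consider the octahedron around an O site $\mathbf o$, and let

$$\mathbf C_\alpha=\tfrac12(\mathbf S_{\mathbf o+\mathbf e_\alpha}+\mathbf S_{\mathbf o-\mathbf e_\alpha}),\qquad \bar{\mathbf C}=\tfrac13\sum_\alpha\mathbf C_\alpha,\qquad \mathbf c_\alpha=\mathbf C_\alpha-\bar{\mathbf C}.$$

An NNN bond lies in one octahedron and has $B_n=2|\mathbf C_\alpha|^2-S^2$, while an NN bond lies in two. The exchange energy at $\mathbf u=0$ is therefore

$$H_0=-3NJ_2S^2+\sum_{\mathbf o}\Big[(2J_2-J_1)\sum_\alpha|\mathbf c_\alpha|^2+6(J_1+J_2)|\bar{\mathbf C}|^2\Big].\tag{6}$$

The terms of Eq. (1) linear in $\mathbf u$ are $-\sum_pf_p\phi_p-\sum_et_e\xi_e$, with $f_p=\gamma_1B_p/2$. For the edge joining $\mathbf o$ to $i=\mathbf o\pm\mathbf e_\alpha$,

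$$t_e=\frac{\gamma'}4\sum_{p\ni e}B_p+\gamma_2|\mathbf C_\alpha|^2=\mathbf S_i\cdot\left[(\gamma_2+\gamma')\bar{\mathbf C}+(\gamma_2-\gamma'/2)\mathbf c_\alpha\right].$$

Here we used $\mathbf S_i\cdot\mathbf C_\alpha=|\mathbf C_\alpha|^2$, and summed the four NN bonds around the edge to $2\mathbf S_i\cdot(3\bar{\mathbf C}-\mathbf C_\alpha)$. Since $\sum_\alpha\mathbf c_\alpha=0$,

$$\sum_et_e^2\le2S^2\sum_{\mathbf o}\Big[(\gamma_2-\gamma'/2)^2\sum_\alpha|\mathbf c_\alpha|^2+3(\gamma_2+\gamma')^2|\bar{\mathbf C}|^2\Big].\tag{7}$$

In case (ii), completing the squares in Eq. (4) gives $H\ge H_0-\sum f_p^2/2\mu-\sum t_e^2/2\kappa$. Equations (5)–(7) then yield, for some $A>0$,

$$H-E_0\ge A\sum_{\mathbf o,\alpha}|\mathbf C_\alpha|^2+\frac{\gamma_1^2}{8\mu}\sum_p(S^4-B_p^2).\tag{8}$$

In case (i), set $\eta=0$ and expand the periodic part of $\mathbf u$ in normalized plane waves on $\mathbb Z^3$. Amplitudes near $\mathbf k=0$ are acoustic, and those near $(\pi,\pi,\pi)$ are optic. Every ion is an inversion center. Hence the uniform strain decouples, the acoustic block of the dynamical matrix departs from elasticity only at order $k^4$, and its coupling to the optic block is $O(k^2)$ [18]. Stability then provides positive constants $c,C,k_0$, independent of $L$, such that

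$$U\ge U(\epsilon)+\sum_{0<k<k_0}(1-Ck^2)U_{\rm el}(\mathbf k)+c\sum_{k\ge k_0}|\mathbf u(\mathbf k)|^2.$$

The continuum energy $U_{\rm el}$ equals $\frac\mu2\sum_{\alpha<\beta}|k_\alpha u_\beta+k_\beta u_\alpha|^2$ plus a positive definite form in the $k_\alpha u_\alpha$. In particular, it exceeds a constant times $k^2|\mathbf u|^2$.

Up to phases, the lattice strains are

$$\xi_x(\mathbf k)=2u_x\sin\tfrac{k_x}2,\qquad \theta_{xy}(\mathbf k)=2u_y\sin\tfrac{k_x}2\cos\tfrac{k_y}2+2u_x\sin\tfrac{k_y}2\cos\tfrac{k_x}2,$$

and cyclically. They differ from the continuum strains by $O(k^3)|\mathbf u|$. Let

$$\omega_{xy}=4\sin^2\tfrac{k_x}2+4\sin^2\tfrac{k_y}2+4\sin^2k_z.$$

Then $|\theta_{xy}|^2\le\omega_{xy}|\mathbf u|^2$ everywhere, and $\omega_{xy}$ exceeds a constant times $k^2$ near zero. Treating $k\ge k_0$ with the first fact and $k<k_0$ with the second, we find for large enough $\Lambda$ and small enough $\kappa$ that

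$$U\ge\sum_{\mathbf k}\Big[\frac\mu2\sum_{\alpha<\beta}\frac{|\theta_{\alpha\beta}|^2}{1+\Lambda\omega_{\alpha\beta}}+\frac\kappa2\sum_\alpha|\xi_\alpha|^2\Big],\tag{9}$$

where $\mathbf k=0$ represents the uniform strain.

Completing the squares now produces one further term, $-(\Lambda/2\mu)\sum(\sigma_pf_p-\sigma_{p'}f_{p'})^2$. The sum runs over adjacent coplanar squares and over parallel squares two planes apart. For the former, the difference is $\pm\gamma_1\mathbf S_i\cdot\mathbf C_\beta$. For the latter, its magnitude is at most $\gamma_1S(|\mathbf C|+|\mathbf C'|)$, where $\mathbf C$ and $\mathbf C'$ belong to the two NNN bonds joining the squares. Each $\mathbf C_\alpha$ occurs four times in each family, so the sum is at most $12\gamma_1^2S^2\sum|\mathbf C_\alpha|^2$.

The bracket in Eq. (6) is at least $(2J_2-J_1)\sum_\alpha|\mathbf C_\alpha|^2$, and Eq. (7) is at most $2S^2(\gamma_1+|\gamma_2|)^2\sum|\mathbf C_\alpha|^2$. Thus Eq. (8) holds again, with $\kappa_U^{-1}=6\Lambda/\mu+1/\kappa$.

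It remains to find the states of energy $E_0$. By Eq. (8), they are collinear and satisfy $\mathbf S_{\mathbf r+2\mathbf e_\alpha}=-\mathbf S_{\mathbf r}$. Hence all $t_e$ vanish, and the state is fixed by an axis and four signs $s_{000},s_{110},s_{101},s_{011}$. The quantity $\sigma_pB_p/S^2$ is constant in each lattice plane. It equals $s_{000}s_{110}$ in even $xy$ planes and $-s_{101}s_{011}$ in odd ones, and similarly for the other orientations.

If the four signs have product $+1$, this quantity alternates from plane to plane. But $\theta_p$ has the same average, $2\epsilon_{\alpha\beta}$, in all parallel planes. The magnetic forces then do no work, and $H\ge-3NJ_2S^2>E_0$. If the product is $-1$, the state has the form (3) and couples only to the uniform shear. Stability leaves the single minimizer $\theta_p=\sigma_pf_p/\mu$, which is the stated compression and has energy $E_0$. This completes the proof.

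Case (ii) contains every model with central Mn–O, Mn–Mn, and O–O springs of stiffnesses $\kappa$, $\kappa_M$, and $\kappa_O$. The two diagonals of a square stretch by $\bar\xi\pm\sigma_p\theta_p/2$, with $\bar\xi=\frac14\sum_{e\in p}\xi_e$. Their energy is $\frac\mu2\phi_p^2+2\mu(1-\eta^2)\bar\xi^2$, where

$$\mu=\frac{\kappa_M+\kappa_O}4,\qquad \eta=\frac{\kappa_M-\kappa_O}{\kappa_M+\kappa_O}.$$

For both measured parameter sets in Table I, Eq. (5) holds for all $|\eta|\le1$ and $0\le\gamma_2\le\gamma_1$ once $\kappa>7.7\times10^4$ K. Bloch's rule [19] suggests $\gamma_2\approx10J_2\approx100$ K, well inside this range. The transverse optic frequency of about 265 cm$^{-1}$ [20] corresponds in this model to $\kappa\approx9\times10^4$ K.

## III. RHOMBOHEDRAL DISTORTION

We now take quantum spins $S=5/2$. As in Ref. 8, the strain is uniform and the cube edges are unchanged to first order, but we let the three cubic angles $90^\circ+\delta_{\alpha\beta}$ vary independently. Define

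$$Y=3-\frac{0.947J_2-0.127J_1+0.027\Delta+T\ln6}{\Delta S^2},\qquad R=\sqrt{2Y-2.43}.\tag{10}$$

Our second result is the following. *Let $0<\Delta\le J_1\le0.887J_2$, $T\ge0$, and $Y>1.22$. For every box size, every strain that minimizes the free energy has $\delta_{xy}\delta_{yz}\delta_{zx}>0$. After a cubic rotation, all three are therefore positive, and the crystal is compressed along [111] by their mean $\bar\delta$. Moreover,*

$$\frac{R-0.1}2\le\frac{\delta_{\alpha\beta}}{\delta_0}\le1.1,\qquad \frac{R+1.1}3\le\frac{\bar\delta}{\delta_0}\le\frac{31}{30}.\tag{11}$$

The proof uses two bounds derived in Sec. IV. First, the exchange energy per formula unit, $X=\langle H_0\rangle/N$, satisfies in every state

$$X\ge-3J_2S^2-1.25J_2-0.542J_1.\tag{12}$$

Second, at $\delta_{\alpha\beta}=\delta_0$ there is a state with

$$\langle H\rangle/N\le-3(J_2+\Delta)S^2-0.303J_2-0.669J_1+0.027\Delta.\tag{13}$$

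Let $G^\pm_{\alpha\beta}$ be the average of $\langle B_p\rangle$ over bonds along $\mathbf e_\alpha\pm\mathbf e_\beta$, and let $y_{\alpha\beta}=(G^-_{\alpha\beta}-G^+_{\alpha\beta})/2S^2$. A state with entropy $s$ per spin has free energy

$$X-2\mu\delta_0\sum\delta_{\alpha\beta}y_{\alpha\beta}+\mu\sum\delta_{\alpha\beta}^2-Ts$$

per formula unit. At a joint minimum over states and strains, $\delta_{\alpha\beta}=\delta_0y_{\alpha\beta}$, and this expression becomes $X-\Delta S^2\sum y_{\alpha\beta}^2-Ts$. It cannot exceed the right side of Eq. (13). With Eq. (12) and $s\le\ln6$, we obtain

$$\sum y_{\alpha\beta}^2\ge Y.\tag{14}$$

We next restrict the $y_{\alpha\beta}$ by angular momentum addition. For distinct spins, $\mathbf S_i\cdot\mathbf S_j\le S^2$. The product of one spin with the sum of $z$ others is at least $-S(zS+1)$ [21]. Taking the two neighbors along one line, and then the six neighbors with $\sigma_p=+1$, gives

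$$|y_{\alpha\beta}|\le1+\frac1{4S}=1.1,\qquad \frac13\sum y_{\alpha\beta}\le1+\frac1{12S}=\frac{31}{30}.\tag{15}$$

These are the upper bounds in Eq. (11).

Now consider a tetrahedron of NN spins, with apex $\mathbf S_0$ and a base of total spin $I$. The sum of $B_p$ over the base minus its sum over the other three edges is at least

$$\tfrac12I(I+1)-\tfrac32S(S+1)-SI=\tfrac12(I-S)(I-S+1)-2S^2-S\ge-2S^2-S,$$

because $I-S$ is an integer. Averaging over translations for each choice of apex, we find

$$\sum\tau_{\alpha\beta}y_{\alpha\beta}\ge-1-\frac1{2S}=-1.2\tag{16}$$

for all signs $\tau_{\alpha\beta}$ with product $+1$.

Let $y_1\ge y_2\ge y_3$ be the absolute values of the $y_{\alpha\beta}$, and let $\Sigma$ be their sum. If $\Sigma\le1.2$, then Eq. (15) gives $\sum y_i^2\le1.1^2+0.1^2=1.22$, contradicting Eq. (14). If the product of the $y_{\alpha\beta}$ were not positive, Eq. (16) would give $\Sigma\le1.2$. Hence the product is positive and $\zeta=(\Sigma-1.2)/2>0$.

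Equation (16) now reads $y_1+y_2-y_3\le1.2$, or $y_3\ge\zeta$. Together with $y_1\le1.1$, this shows that $(y_1,y_2,y_3)$ is majorized by $(1.1,\zeta+0.1,\zeta)$. Therefore

$$Y\le1.21+(\zeta+0.1)^2+\zeta^2,$$

or $\zeta\ge(R-0.1)/2$. Since $y_3\ge\zeta$ and $\Sigma=1.2+2\zeta$, both lower bounds in Eq. (11) follow.

Table I shows the results for all four parameter sets for which Ref. 8 lists $J_1'$ and $J_1''$. In every case, the cubic symmetry is broken in the observed sense. With the LDA or GGA constants, $\bar\delta$ is at least 1.31°, more than twice the experimental value. The overestimate noted in Ref. 8 therefore cannot be removed by treating the spins quantum mechanically. The observed 0.62° lies inside the interval for the constants of Ref. 7, and about 0.01° above that for the constants of Ref. 6.

The instability of the cubic structure also persists when all displacements are allowed. At $T=0$, minimizing over the overall scale of $\mathbf u$ makes the linear terms equal to $-2U$, so that $\langle H\rangle=NX-U$. Equations (12) and (13) then give $U\ge NY\Delta S^2$ in every ground state, for any stable lattice and any $\gamma_2$. At fixed volume, the undistorted crystal is thus excluded whenever $Y>0$.

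## IV. QUANTUM ENERGY BOUNDS

Anderson [21] bounded antiferromagnetic ground-state energies by decomposing the Hamiltonian into clusters. That approach has since been extended by semidefinite relaxations [22] and applied to frustrated lattices [23]. For Eq. (12), we combine a few instances of an uncertainty relation, similar in spirit to that of Pitaevskii and Stringari [24], in which one spin serves as the reference axis. For real weights $w_j$ and any reference site 0,

$$\Big(\sum_jw_j\mathbf S_j\Big)^2\ge Sw_0^2+\frac1S\sum_{j\ne0}w_j^2\,\mathbf S_0\cdot\mathbf S_j.\tag{17}$$

To prove this, let $\mathbf M=\sum_{j\ne0}w_j\mathbf S_j$ and $\mathbf M'=\sum_{j\ne0}w_j^2\mathbf S_j$, so that $\mathbf M\times\mathbf M=i\mathbf M'$. The matrix $K_{ab}=-i\varepsilon_{abc}S_0^c$ is the scalar product of $\mathbf S_0$ with a spin 1. Its eigenvalues are $S$, $-1$, and $-S-1$, and so $(K-S)(K+1)\ge0$. The spin commutators give $(K^2)_{ab}=S(S+1)\delta_{ab}-S_0^aS_0^b-K_{ab}$, whence

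$$[(K-S)(K+1)]_{ab}=S^2\delta_{ab}-S_0^aS_0^b-SK_{ab}.$$

Multiplying by $M^a$ on the left and $M^b$ on the right yields

$$S^2\mathbf M^2-(\mathbf S_0\cdot\mathbf M)^2-S\,\mathbf S_0\cdot\mathbf M'\ge0.$$

Dividing by $S^2$ and adding $(Sw_0+\mathbf S_0\cdot\mathbf M/S)^2$ gives Eq. (17).

Since $H_0$ has the full lattice symmetry, we may average the state over that symmetry. The correlations $\langle\mathbf S_i\cdot\mathbf S_j\rangle=G_{hkl}$ then depend only on the shell, and $X=6J_1G_{110}+3J_2G_{200}$. Write $g=S(S+1)$.

First, put weight $w_0$ on the reference site, $\chi_1$ on its 12 NNs, and 1 on its 6 NNNs. Counting pairs in Eq. (17) gives

$$\begin{aligned}&w_0^2g+24w_0\chi_1G_{110}+12w_0G_{200}+12\chi_1^2(g+4G_{110}+2G_{200}+4G_{211}+G_{220})\\&\quad+6(g+4G_{220}+G_{400})+48\chi_1(G_{110}+G_{211}+G_{310})\ge Sw_0^2+(12\chi_1^2G_{110}+6G_{200})/S.\end{aligned}\tag{18}$$

Second, take weights odd under inversion. Put 1 on the reference site $(1,1,0)$, $\chi_2$ on $(1,0,\pm1)$ and $(0,1,\pm1)$, and $\chi_3$ on $(2,0,0)$ and $(0,2,0)$. Then

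$$\begin{aligned}&2\big[(1+4\chi_2^2)(g-G_{220})+2\chi_3^2(g-G_{400})+8\chi_2(G_{110}-G_{211})+(4\chi_3+8\chi_2\chi_3)(G_{110}-G_{310})\big]\\&\quad\ge S+\big[G_{220}+4\chi_2^2(G_{110}+G_{211})+2\chi_3^2(G_{110}+G_{310})\big]/S.\end{aligned}\tag{19}$$

Third, take odd weights with 1 on the reference site $(2,0,0)$ and $\chi_4$ on $(1,\pm1,0)$ and $(1,0,\pm1)$. Then

$$\begin{aligned}&2\big[g-G_{400}+4\chi_4^2(g-G_{220})+8\chi_4^2(G_{110}-G_{211})+8\chi_4(G_{110}-G_{310})\big]\\&\quad\ge S+\big[G_{400}+4\chi_4^2(G_{110}+G_{310})\big]/S.\end{aligned}\tag{20}$$

Table II lists four instances of these inequalities. Let $b=G_{200}+S^2$. Since $G_{220},G_{400}\le S^2$, row A gives $3b\ge-1.25$, which is Anderson's bound.

In the combination $\mathrm B+9.573\,\mathrm C+2.071\,\mathrm D$, the constant is less than 45.35. The coefficients of $S^2-G_{220}$ and $S^2-G_{400}$ are negative. Those of $G_{211}$ and $G_{310}$ are positive with sum below 0.0016, so these two terms contribute at most 0.01. The coefficients of $G_{110}$ and $b$ are $139.6289\ldots$ and $78.6336$. Hence

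$$6j_*G_{110}+3b\ge-1.7306,\qquad j_*=0.8878\ldots$$

Adding this to Anderson's bound with weights $J_1/j_*$ and $J_2-J_1/j_*$ proves Eq. (12).

For Eq. (13), we build a trial state from the AFII state with $\mathbf Q\parallel[111]$. Let $\mathcal D$ consist of the twelve vectors $\pm2\mathbf e_\alpha$ and $\pm(\mathbf e_\alpha+\mathbf e_\beta)$, which join antiparallel spins, and let $h(\mathbf k)=\frac1{16}\sum_{\mathbf d\in\mathcal D}e^{i\mathbf k\cdot\mathbf d}$. Place a boson $a_j$ on each Mn site, and take the translation-invariant Gaussian state with zero mean and

$$\langle a_{\mathbf k}^\dagger a_{\mathbf k}\rangle=h^2,\qquad \langle a_{\mathbf k}a_{-\mathbf k}\rangle=-\big(h+\tfrac49h^3\big).$$

This mixed state exists because $|h|\le3/4$ implies $(h+\frac49h^3)^2\le h^2(1+h^2)$.

Its real-space correlations count walks with steps in $\mathcal D$. There are 12 closed two-step walks and 6 two-step walks to $(1,-1,0)$. There are 57 three-step walks to $(1,1,0)$ and 45 to $(2,0,0)$. The occupation is therefore $n_0=3/64$, and $\langle a_i^\dagger a_j\rangle=n_1=3/128$ for parallel NNs. For antiparallel NNs and NNNs, $-\langle a_ia_j\rangle$ equals

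$$m_1=\tfrac1{16}+\tfrac{19}{3072},\qquad m_2=\tfrac1{16}+\tfrac5{1024},$$

respectively. By parity, $\langle a_ia_j\rangle$ vanishes for parallel pairs, including $i=j$, and $\langle a_i^\dagger a_j\rangle$ vanishes for antiparallel ones.

We convert this into a spin state with the isometry

$$|n\rangle\mapsto|S^z=S-\min(n,5)\rangle\otimes|\max(n-5,0)\rangle$$

in each local frame, tracing out the second factor. Spin expectation values then follow exactly from the truncated Holstein–Primakoff operators [25]

$$S^z\to S-\min(n,5),\qquad S^+\to\sqrt5\,(a-\mathcal R),\qquad \mathcal R=\Big[1-\sqrt{\max(1-n/5,0)}\Big]a.$$

Each site has the distribution $P(n)=\frac{64}{67}(\frac3{67})^n$. Summing the rapidly convergent series gives

$$0.00999<\lambda\equiv\frac{\langle a^\dagger\mathcal R\rangle}{n_0}<0.01,\qquad \langle\mathcal R^\dagger\mathcal R\rangle<6\times10^{-5},\qquad \langle\mathcal R\mathcal R^\dagger\rangle<1.3\times10^{-3}.$$

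For an antiparallel pair, $a_i+(m/n_0)a_j^\dagger$, placed on the left, has zero contraction with both $a_j$ and $a_j^\dagger$. Wick's theorem thus gives $\langle a_i\mathcal R_j\rangle=-m\lambda$. In the same way, $\langle a_i^\dagger\mathcal R_j\rangle=n_1\lambda$ for a parallel pair. Consequently,

$$\begin{aligned}\langle B\rangle_{\uparrow\downarrow}&=-S^2+5n_0-n_0^2-m^2-5m(1-2\lambda)+r,\\ \langle B\rangle_{\uparrow\uparrow}&=S^2-5n_0+n_0^2+n_1^2+5n_1(1-2\lambda)+r'.\end{aligned}$$

The remainders contain the term quadratic in $\mathcal R$ and the effect of truncating $S^z$. By the Schwarz inequality, the former is below $1.4\times10^{-3}$ and $3\times10^{-4}$, respectively, and the latter is below $5\times10^{-5}$. Inserting the numbers, we find

$$\langle B_n\rangle\le-S^2-0.101,\qquad \langle B_p\rangle_{\uparrow\downarrow}\le-S^2-0.107,\qquad \langle B_p\rangle_{\uparrow\uparrow}\le S^2-0.116.$$

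At $\delta_{\alpha\beta}=\delta_0$, these enter the energy per formula unit with the nonnegative weights $3J_2$, $3(J_1+\Delta)$, and $3(J_1-\Delta)$. Adding the elastic energy $3\Delta S^2$ gives Eq. (13).

## V. SUMMARY AND CONCLUSIONS

We have derived the low-temperature structure of MnO from the exchange-striction model without presupposing a magnetic ordering. For classical spins, the single-$\mathbf Q$ AFII state with uniform compression was shown to be the only ground state, up to symmetry, among all spin configurations and ionic displacements. For spins 5/2 coupled to uniform shear, compression along a body diagonal was proved for two measured and two first-principles parameter sets. Quantum fluctuations lower the mean angle by at most 16% for the first-principles sets and 34% for the measured ones, and raise it by at most 1/30.

These are results about the model (1). We have calculated no new exchange constants, and have omitted dipolar forces and lattice zero-point motion. In the quantum case, we have not proved that the three angles are exactly equal, that the strain remains uniform when all displacements are allowed, or that the spins have long-range order. The temperatures covered also lie well below the Néel point. Within these limits, the observed compression follows rigorously from the distance dependence of the NN exchange, and its overestimate by the LDA and GGA cannot be attributed to the classical treatment of the spins.

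## TABLES

**TABLE I.** Bounds from Eq. (11) at $T=0$. Exchange constants and $c_{44}$ are those listed in Ref. 8, with the LDA $c_{44}$ also used for the GGA. We take $v=21.8$ Å$^3$ and $\gamma_1=(J_1'-J_1'')/\delta_{\rm expt}$, where $\delta_{\rm expt}=0.62^\circ$ is expressed in radians. Intervals are rounded outward. The condition $Y>1.22$ holds up to at least $T_*$.

| | LDA | GGA | Ref. 6 | Ref. 7 |
|---|---|---|---|---|
| $J_1$ (K) | 9.8 | 18.8 | 8.9 | 8.5 |
| $J_2$ (K) | 24.5 | 33.0 | 10.3 | 9.6 |
| $J_1'-J_1''$ (K) | 4.9 | 4.9 | 2.1 | 2.4 |
| $c_{44}$ (GPa) | 66 | 66 | 75 | 75 |
| $\gamma_1$ (K) | 453 | 453 | 194 | 222 |
| $\Delta$ (K) | 6.15 | 6.15 | 0.994 | 1.298 |
| $\delta_0$ (deg) | 1.556 | 1.556 | 0.587 | 0.671 |
| $Y$ | 2.424 | 2.244 | 1.607 | 2.008 |
| Each $\delta_{\alpha\beta}$ (deg) | 1.13–1.72 | 1.03–1.72 | 0.23–0.65 | 0.38–0.74 |
| $\bar\delta$ (deg) | 1.37–1.61 | 1.31–1.61 | 0.38–0.61 | 0.52–0.70 |
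| $T_*$ (K) | 25 | 21 | 1.3 | 3.5 |

**TABLE II.** Exact coefficients of four expressions that are nonnegative for $S=5/2$. Rows A and B are Eq. (18) with $w_0=6.4$ and $\chi_1=0$ and $0.42$, respectively. Row C is Eq. (19) with $\chi_2=0.18$ and $\chi_3=0.15$. Row D is Eq. (20) with $\chi_4=0.13$.

| | 1 | $G_{110}$ | $G_{200}+S^2$ | $G_{211}$ | $S^2-G_{220}$ | $G_{310}$ | $S^2-G_{400}$ |
|---|---|---|---|---|---|---|---|
| A | 31 | 0 | 74.4 | 0 | −24 | 0 | −6 |
| B | 36.292 | 92.29248 | 78.6336 | 28.6272 | −26.1168 | 20.16 | −6 |
| C | 0.873 | 4.44216 | 0 | −2.93184 | 2.6592 | −1.65 | 0.09 |
| D | 0.338 | 2.32336 | 0 | −0.2704 | 0.1352 | −2.10704 | 2.4 |
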